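\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CK}{\mathbf{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}
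\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\PGL}{PGL}

\title[Fields of definition for lifts of tropical tritangents]{Fields of definition for lifts of tropical tritangents and theta hyperplanes in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all lifts of a tropical theta characteristic to a curve with smooth tropicalization have the same field of definition, and we compute this field. The result holds in every genus, over every Henselian non-Archimedean field of characteristic not two, and without genericity assumptions. In genus four it proves the conjecture of Cueto, Len, Markwig and Ren that each tritangent class has zero or eight rational lifts, and it determines the possible numbers of rational tritangents.

Two other features of generic $(3,3)$-curves do not extend. Lifting multiplicities need not be powers of two. The contact points of a rational theta hyperplane can have arbitrarily large degree, even for generic curves.
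\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The 28 bitangents of a plane quartic and the 120 tritangent planes of a space sextic are the first instances of the $2^{g-1}(2^g-1)$ odd theta characteristics of a canonical curve of genus $g$. If the curve has smooth tropicalization, they fall into $2^g-1$ tropical classes of size $2^{g-1}$~\cite{BLMPR,HL,JL,Zh}. This paper asks over which field the members of one class are defined.

For generic quartics, the lifts were computed by Len and Markwig~\cite{LM}. Each class has zero or four rational lifts. This was shown over the reals by Cueto and Markwig~\cite{CM}, and over Henselian fields with $2$-divisible value group and residue characteristic not two by Markwig, Payne and Shaw~\cite{MPS}.

Genus four was treated by Cueto, Len, Markwig and Ren~\cite{CLMR}. They consider $(3,3)$-curves in $\pr^1\times\pr^1$ in residue characteristic not 2 or 3, with genericity assumptions on both the equation and the tropical curve. A tropical tritangent then has $0,1,2,4$ or $8$ lifts \cite[Theorem 1.2]{CLMR}. The lifts of one tropical tritangent share a field of definition, which is a tower of quadratic extensions, and their tangency points need at most one more square root \cite[Theorem 1.3]{CLMR}. Over a real closed field, a whole class has zero or eight rational lifts \cite[Theorem 1.4]{CLMR}. The same is conjectured for Henselian fields in \cite[Conjecture 12.6]{CLMR}, and verified there for generic curves when the residue field is $\FF_q$ with $q\equiv 3 \bmod 4$. The sequel~\cite{CMR} determines how the eight lifts are distributed within a class.

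We prove the conjecture in every genus, with no genericity assumptions, and identify the common field of definition. Throughout, $\K$ is a field of characteristic not two which is Henselian for a non-trivial real valuation. Unless stated otherwise, its residue field and value group are arbitrary.

A curve over $\K$ with smooth tropicalization is a split Mumford curve (Lemma~\ref{lm:split}). Let $\Sigma$ be its skeleton and put $H=H_1(\Sigma,\FF_2)$. We view elements of $H$ as sets of edges and call them \emph{cycles}. The tropical class of a theta characteristic is recorded by a cycle $c$, its \emph{label}. For a $(3,3)$-curve, the lifts of a tritangent class are the eight odd theta characteristics with a given label $c\neq0$; see \cite[Theorem 5.2]{HL} and \cite[Theorem 2.6]{CLMR}.

\begin{theorem}\label{thm:main1}
Let $X$ be a split Mumford curve of genus $g\geq2$ over $\K$, and let $\beta\colon H\times H\to\K^*/\K^{*2}$ be its period pairing modulo squares. Every theta characteristic with label $c$ has field of definition
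\[
\K_c=\K\bigl(\sqrt{\beta(\gamma,\gamma+c)}\;:\;\gamma\in H\bigr).
\]
In particular, each class $c\neq0$ has either $0$ or $2^{g-1}$ odd lifts defined over $\K$.
\end{theorem}

The proof replaces the classification of local tangencies by the uniformization of Mumford~\cite{Mu} and the periods of Manin and Drinfeld~\cite{MD}. It is a twisted form of the classical construction of theta characteristics from lifts of a uniformizing group to $\mathrm{SL}_2$. A different approach to the rationality of theta characteristics on totally degenerate curves is due to Sharif~\cite{Sh}.

For plane curves, $\beta$ can be read off the equation. Let $f=\sum a_mx^{m_1}y^{m_2}$ have Newton polygon $\Delta$ and smooth tropicalization $\Gamma$. A bounded edge $e$ of $\Gamma$ is dual to the common side of two triangles $mm'p$ and $mm'p'$. Write $p+p'=jm+(2-j)m'$ and set
\begin{equation}\label{eq:te}
t_e=(-1)^j\,a_p\,a_{p'}\,a_m^{-j}\,a_{m'}^{\,j-2}.
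\end{equation}

\begin{theorem}\label{thm:main2}
Assume that all bounded edges of $\Gamma$ have length greater than $4\val(2)$, which is automatic if the residue characteristic is not two. Then $\beta(\gamma,\gamma')$ is the class of $\prod_{e\in\gamma\cap\gamma'}t_e$. Hence $\K_c$ is generated by the square roots of the monomials $\prod_{e\in\gamma\smallsetminus c}t_e$, for $\gamma\in H$.
\end{theorem}

Over the reals, the sign of $t_e$ tells whether $e$ is twisted in the sense of patchworking~\cite{BIMS}, and $\beta$ becomes the matrix used to count real components in~\cite{LT,RS}. Twisted edges over other fields appear in~\cite{MPS}. Our next result shows that the list of real tritangent counts~\cite{GH} is valid over every Henselian field.

\begin{theorem}\label{thm:main3}
The number of $\K$-rational odd theta characteristics of a split Mumford curve of genus $g$ is either $2^{g-1+k}$ with $0\leq k<g$, or $2^{g-1}(2^k-1)$ with $0\leq k\leq g$ and $k\neq g-1$. For $g=4$ it is one of
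\[
0,\quad 8,\quad 16,\quad 24,\quad 32,\quad 64,\quad 120.
\]
If $\K^*\neq\K^{*2}$, each of these seven values is attained by a $(3,3)$-curve with smooth tropicalization for which every $\K$-rational tritangent has three $\K$-rational tangency points.
\end{theorem}

One may hope that the results of~\cite{CLMR} on multiplicities and tangency points hold in the same generality. We show that they do not. By a \emph{theta hyperplane} we mean a holomorphic differential, up to scaling, whose divisor is $2D$ with $h^0(D)=1$. We call $D$ its \emph{contact scheme}. For a plane curve, a theta hyperplane is cut out by a polynomial $\ell$ supported on the convex hull $\Delta^\circ$ of the $g$ interior lattice points of $\Delta$. It is a \emph{lift} of the tropical curve $\Trop V(\ell)$. Let $f^\circ$ be the part of $f$ supported on $\Delta^\circ$, and let $g^\circ$ be the number of interior lattice points of $\Delta^\circ$.

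\begin{theorem}\label{thm:main4}
Assume that the residue characteristic is not two, and that $\Delta^\circ$ is a union of triangles of the Newton subdivision of $f$. Then $\Lambda=\Trop V(f^\circ)$ has at most
\[
2^{g-2}\,(2^{g^\circ}+1)
\]
lifts. Equality holds for every $f$ if $\Lambda$ has no two disjoint cycles. In characteristic zero, equality also holds for suitable curves in $\pr^2$ of every odd degree $d\geq7$.
\end{theorem}

For $(3,3)$-curves this gives the eight lifts of the tree-shaped tangency of \cite[Theorem 8.2]{CLMR}, now for every $f$. For $g^\circ>0$ the number is not a power of two. Example~\ref{ex:12} gives a space sextic with twelve tritangent planes sharing one tropicalization.

To state our last result, let $S_r(y)=\sum_{k=0}^r\binom{1/2}{k}(-y)^k$ be the Taylor polynomial of $\sqrt{1-y}$.

\begin{theorem}\label{thm:main5}\leavevmode
\begin{enumerate}[(i)]
\item For every \'etale $\K$-algebra $E$ of degree three, there is a $(3,3)$-curve over $\K$ with smooth tropicalization and a $\K$-rational tritangent whose contact scheme is $\Spec E$.
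\item Assume that $\K$ has residue characteristic zero and divisible value group. Let $g\geq5$ and $r=\lceil g/2\rceil$, and write $g-1=r+2a+b$ with $b\in\{1,2\}$. There is a non-empty open set of smooth tropical plane curves of genus $g$, with $\Delta^\circ$ two-dimensional, having the following property. Each member with vertices in the value group is the tropicalization of a curve $V(f)$ over $\K$ that has a $\K$-rational theta hyperplane with contact scheme
\[
\Spec\Bigl(\K[y]/(S_r)\times\bigl(\K[z]/(z^2+1)\bigr)^a\times\K^b\Bigr).
\]
This remains true if the coefficients of $f$ are multiplied by arbitrary squares of units.
\end{enumerate}
\end{theorem}

Part (i) shows that the statement on tangency points in \cite[Theorem 1.3]{CLMR} needs a genericity assumption. Part (ii) shows that for $g\geq5$ no such assumption suffices. Over $\QQ\{\!\{t\}\!\}$ it gives a contact point of degree $\lceil g/2\rceil$. Over $\RR\{\!\{t\}\!\}$ it gives a real theta hyperplane that is not totally real and has at most four real contact points (Lemma~\ref{lm:Sr}).

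Section~\ref{sec:prelim} introduces labels. Sections~\ref{sec:periods} and~\ref{sec:plane} compute the Galois action on theta characteristics in two ways, proving Theorems~\ref{thm:main1} and~\ref{thm:main2}. Section~\ref{sec:examples} builds the sextics of Theorem~\ref{thm:main3}. Sections~\ref{sec:mult} and~\ref{sec:contact} contain the proofs of Theorems~\ref{thm:main4} and~\ref{thm:main5}.

\section{Preliminaries: skeleta and labels of theta characteristics}\label{sec:prelim}

Let $\CK$ be the completion of an algebraic closure of $\K$, and let $G$ be the absolute Galois group of $\K$. Since $\K$ is Henselian, $G$ acts on $\CK$ by isometries. If $a\in\CK^*$ is $G$-invariant, then $\sigma\mapsto\sigma(\sqrt a)/\sqrt a$ is a continuous character of $G$. By Kummer theory, $a$ thus has a well-defined class in $\K^*/\K^{*2}$. A bar denotes reduction to the residue field of $\CK$.

Let $X$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over $\K$. We write $X^{\an}$ for the Berkovich analytification of $X_\CK$, and $\ret\colon X^{\an}\to\Sigma$ for the retraction to its minimal skeleton. This map is $G$-equivariant.

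\begin{definition}
The curve $X$ is a \emph{split Mumford curve} if $\Sigma$ has first Betti number $g$ and $G$ fixes $\Sigma$ pointwise.
\end{definition}

\begin{lemma}\label{lm:split}
Suppose that $X$ is embedded over $\K$ in a toric variety, meets the dense torus, and has smooth tropicalization. Then $X$ is a split Mumford curve.
\end{lemma}

\begin{proof}
Jell~\cite{Je} shows that under these hypotheses $\Sigma$ has first Betti number $g$ and the tropicalization is fully faithful. The latter means that the tropicalization map is the retraction to an extended skeleton containing $\Sigma$, followed by an isometry onto $\Trop X$. This map is $G$-invariant and injective on $\Sigma$, so $G$ fixes $\Sigma$ pointwise.
\end{proof}

A theta characteristic is a line bundle $\theta$ on $X_\CK$ with $\theta^{\otimes2}\simeq\omega_X$, up to isomorphism. Since $\operatorname{char}\K\neq2$, it is defined over the separable closure of $\K$. Its \emph{field of definition} is the fixed field of its stabilizer in $G$. If $h^0(\theta)=1$, then $\theta$ and its theta hyperplane determine each other, so they have the same field of definition. On a smooth $(3,3)$-curve every effective theta characteristic has $h^0=1$. Indeed, the only pencils of degree three are the two rulings, which are distinct and add up to $\omega_X$.

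A non-zero meromorphic differential $\omega$ defines a piecewise linear function $F_\omega=-\log\|\omega\|$ on $\Sigma$ with integer slopes. On the skeleton of an annulus with coordinate $z$, it is the valuation of $\omega/(dz/z)$. The slope formula \cite[\S2]{KRZ} reads
\begin{equation}\label{eq:slope}
\ret_*\divisor(\omega)=K_\Sigma+\divisor(F_\omega).
\end{equation}
Here $K_\Sigma$ assigns to each point its valence minus two, and $\divisor(F)$ assigns the sum of the incoming slopes of $F$.

Take $\omega=s^2$, where $s$ is a non-zero meromorphic section of $\theta$. The left side of~\eqref{eq:slope} is then even. Hence the parity of the slope of $F_\omega$ is constant on each edge, and each vertex meets an even number of edges of even slope.

\begin{definition}
The \emph{label} $c(\theta)\in H$ is the set of edges on which $F_{s^2}$ has even slope.
\end{definition}

The label does not depend on $s$, and
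\begin{equation}\label{eq:affine}
c(\theta_1\otimes\theta_2\otimes\theta_3^{-1})=c(\theta_1)+c(\theta_2)+c(\theta_3).
\end{equation}
By~\eqref{eq:slope}, two theta characteristics specialize to the same divisor class on $\Sigma$ exactly when their labels agree. This class is represented by Zharkov's divisor
\[
D_c=\tfrac12\bigl(K_\Sigma+\divisor(d_c)\bigr),
\]
where $d_c$ is the distance to $c$, or to a point if $c=0$~\cite{Zh}. We will use the following result of Jensen and Len.

\begin{theorem}[{\cite[Theorem 1.1 and \S4]{JL}}]\label{thm:JL}
On a Mumford curve, each label belongs to $2^g$ theta characteristics. For $c=0$ none of them is effective. For $c\neq0$ exactly half of them are odd. The differences of theta characteristics with equal labels form a group that is isotropic for the Weil pairing.
\end{theorem}

Finally, set $N=\operatorname{Hom}(H,\FF_2)$. Since $X^{\an}$ retracts onto $\Sigma$, each $\nu\in N$ defines a line bundle $L_\nu$ with transition functions $\pm1$ and monodromy $(-1)^{\nu(\gamma)}$ along $\gamma$. We identify analytic and algebraic line bundles by GAGA.

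\section{Periods and fields of definition}\label{sec:periods}

In this section $X$ is a split Mumford curve. Let $\Omega\to X^{\an}$ be its universal cover, with deck group $\Pi$, and let $\widetilde\Sigma\subset\Omega$ be the tree above $\Sigma$. The group $\Pi$ is free of rank $g$, with abelianization $H_1(\Sigma,\ZZ)$. We recall three classical facts~\cite{GvdP,MD,Mu,vdP}.
\begin{enumerate}[(a)]
\item There is an open immersion $z\colon\Omega\to\pr^{1,\an}$, unique up to $\PGL_2(\CK)$, that identifies $\Pi$ with a Schottky group and $\Omega$ with the complement of its limit set. Limit points correspond to ends of $\widetilde\Sigma$.
\item For $c\in H_1(\Sigma,\ZZ)$ there is a unit $u_c$ on $\Omega$, unique up to a scalar, such that the slope of $\val u_c$ on each oriented edge is the coefficient in $c$ of the edge below it. The constants $Q(\gamma,c)=\gamma^*u_c/u_c$ define a symmetric bimultiplicative pairing on $H_1(\Sigma,\ZZ)$, the \emph{period pairing}.
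\item Let $\gamma$ belong to a free basis of $\Pi$, with fixed points $\gamma^\pm$ and multiplier $q$. Up to inversion, $Q(\gamma,\gamma)$ equals $q\prod_\alpha[\gamma^+,\gamma^-;\alpha\gamma^+,\alpha\gamma^-]$. This product of cross-ratios runs over the non-trivial double cosets $\langle\gamma\rangle\alpha\langle\gamma\rangle$.
\end{enumerate}

Since $G$ fixes $\Sigma$ pointwise, its action lifts to an action on $\Omega$ that fixes $\widetilde\Sigma$ pointwise and commutes with $\Pi$. Normalize $z$ by sending three ends of $\widetilde\Sigma$ to $0,1,\infty$. By the uniqueness in (a), $z$ is $G$-invariant. Hence all limit points are $G$-invariant, and each $\gamma\in\Pi$ is given by a $G$-invariant matrix. By the uniqueness in (b), $G$ changes $u_c$ only by scalars, so the values of $Q$ are $G$-invariant. Their classes define the symmetric bilinear form
\[
\beta\colon H\times H\to\K^*/\K^{*2}.
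\]
By symmetry, the map $\gamma\mapsto\beta(\gamma,\gamma+c)$ is a homomorphism for each $c$.

\begin{proposition}\label{pr:galois}
The group $N$ acts simply transitively on the theta characteristics with label $c$, by $\theta\mapsto\theta\otimes L_\nu$. For any such $\theta$ and any $\sigma\in G$ we have $\sigma\theta\simeq\theta\otimes L_\nu$, where
\[
(-1)^{\nu(\gamma)}=\frac{\sigma\sqrt{\beta(\gamma,\gamma+c)}}{\sqrt{\beta(\gamma,\gamma+c)}}.
\]
\end{proposition}

\begin{proof}
Lift $c$ to $H_1(\Sigma,\ZZ)$ and put $\eta=u_c\,dz$. This differential has no zeros or poles on $\Omega$, because $\infty$ is a limit point. Let $\gamma_1,\dots,\gamma_g$ be a free basis of $\Pi$, given by $G$-invariant matrices with bottom rows $(r_i,s_i)$. Then
\[
\gamma_i^*\eta=\frac{Q(\gamma_i,c)\det\gamma_i}{(r_iz+s_i)^2}\,\eta .
\]
Choose $b=(b_1,\dots,b_g)$ with $b_i^2=Q(\gamma_i,c)\det\gamma_i$. As $\Pi$ is free, the rules
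\[
\gamma_i^*h=b_i^{-1}(r_iz+s_i)\,h\qquad(i=1,\dots,g)
\]
define the local sections $h$ of a line bundle $\theta_b$ on $X^{\an}$. The map $h\mapsto h^2\eta$ identifies its square with $\omega_X$.

On an annulus with coordinate $z-a$ we have $dz=(z-a)\,d\log(z-a)$. So $dz$ contributes slope $\pm1$ on every edge. The slope of $F_{h^2\eta}$ is therefore even exactly where that of $\val u_c$ is odd, and $\theta_b$ has label $c$.

Changing signs in $b$ tensors $\theta_b$ with the bundles $L_\nu$. These are pairwise non-isomorphic. Indeed, if $h$ is a unit on $\Omega$ with $\gamma^*h=\pm h$ for all $\gamma$, then $h^2$ descends to $X^{\an}$, so $h$ is constant. Thus the $\theta_b$ are all $2^g$ theta characteristics with label $c$.

Since $z$, $r_i$ and $s_i$ are $G$-invariant, we have $\sigma\theta_b=\theta_{\sigma b}$. By Lemma~\ref{lm:det} below, the class of $b_i^2$ is $\beta(\gamma_i,\gamma_i+c)$. This proves the formula.
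\end{proof}

\begin{lemma}\label{lm:det}
If $\gamma$ belongs to a free basis of $\Pi$, then the class of $\det\gamma$ is $\beta(\gamma,\gamma)$.
\end{lemma}

\begin{proof}
The two eigenvalues of $\gamma$ have different valuations, so both are $G$-invariant. Their product $\det\gamma$ and their quotient $q$ thus have the same class.

The cross-ratios in (c) for $\alpha$ and $\alpha^{-1}$ are equal. The two double cosets are distinct: if $\alpha^{-1}=\gamma^i\alpha\gamma^j$, then $(\alpha\gamma^i)^2=\gamma^{i-j}$, which forces $\alpha\in\langle\gamma\rangle$ in a free group. Hence the product in (c) is the square of a product of $G$-invariant cross-ratios.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{pr:galois}, $\sigma$ fixes a theta characteristic with label $c$ if and only if it fixes $\K_c$. The count follows from Theorem~\ref{thm:JL}.
\end{proof}

\begin{remark}
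For $c\neq0$ we have $[\K_c:\K]\leq2^{g-1}$, since $\beta(c,c+c)=1$. Conjugate hyperplanes have the same tropicalization. So the number of theta hyperplanes with label $c$ and a given tropicalization is always divisible by $[\K_c:\K]$.
\end{remark}

\section{Periods of plane curves modulo squares}\label{sec:plane}

Let $f$ be a Laurent polynomial over $\K$ whose Newton subdivision is a unimodular triangulation of $\Delta$. Write $M_m=a_mx^{m_1}y^{m_2}$ for its terms. The closure $X$ of $V(f)$ in the toric surface of $\Delta$ is smooth and transverse to the boundary. As in Lemma~\ref{lm:split}, we view $\Gamma$ inside $X^{\an}$. Each interior lattice point $m$ is dual to a bounded region of $\RR^2\smallsetminus\Gamma$. The boundaries $\gamma_m$ of these regions form a basis of $H$.

Put $\omega_0=dx/(xy\,\partial_yf)$. It has no zeros or poles in the torus. At a boundary point of $X$, the order of $M_p\,\omega_0$ is the lattice distance from $p$ to the corresponding side of $\Delta$, minus one. The forms $M_m\omega_0$ with $m$ interior are a basis of the holomorphic differentials. Moreover,
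\begin{equation}\label{eq:flat}
F_{M_m\omega_0}\ \text{vanishes on every bounded edge dual to a segment } mm'.
\end{equation}
To see this, change coordinates monomially so that $m'=(0,0)$ and $m=(0,1)$. Then $x$ is a coordinate on the annulus above the open edge, and $y\,\partial_yf/M_m$ reduces to $1$ there.

We now construct theta characteristics a second time, by gluing over the vertices of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For a triangle $\tau$, consider the open subset of $\Gamma$ formed by the dual vertex, its legs, and slightly more than half of each adjacent bounded edge. Let $U_\tau\subset X^{\an}$ be its preimage, together with the boundary points at the ends of the legs. These $G$-stable open sets cover $X^{\an}$. Their only overlaps are thin annuli $A_e$ around the midpoints of the bounded edges.

For units on $A_e$, write $\varphi\sim\psi$ if $\varphi/\psi$ is the square of a $G$-invariant unit. Let $\tau=mm'p$ and $\tau'=mm'p'$ be the triangles at the ends of $e$. By~\eqref{eq:te}, we have $M_pM_{p'}=t_e(-M_m/M_{m'})^jM_{m'}^2$. Lemma~\ref{lm:root} below therefore gives
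\begin{equation}\label{eq:sim}
M_m\sim-M_{m'},\qquad M_p\sim t_eM_{p'} .
\end{equation}

Fix $c\in H$. If $c$ passes through the vertex dual to $\tau$, it crosses two sides of $\tau$. In this case let $\varphi_\tau$ be the term of $f$ at their common vertex. Otherwise, let $\varphi_\tau$ be minus the product of the three terms of $\tau$. So if $c$ does not cross the side $mm'$, then $\varphi_\tau$ is $M_p$ or $-M_mM_{m'}M_p$. If it does, then $\varphi_\tau$ is $M_m$ or $M_{m'}$. This has three consequences.
\begin{enumerate}[(1)]
\item The form $\varphi_\tau\omega_0$ has even order at all boundary points of $U_\tau$. Indeed, $c$ does not cross a boundary side $mm'$, the point $p$ has lattice distance one from it, and $M_m$ and $M_{m'}$ have equal orders.
\item By~\eqref{eq:flat}, the slope of $F_{\varphi_\tau\omega_0}$ on $e$ is even if and only if $e\in c$.
\item By~\eqref{eq:sim}, we have $\varphi_\tau/\varphi_{\tau'}=\kappa_e\psi_e^2$ on $A_e$ with $\psi_e$ a $G$-invariant unit. Here $\kappa_e=t_e$ if $e\notin c$. If $e\in c$, then $\kappa_e=1$ when $\varphi_\tau=\varphi_{\tau'}$, and $\kappa_e=-1$ otherwise.
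\end{enumerate}

Let $\theta$ be the sheaf of families $(h_\tau)$ of meromorphic functions such that $h_\tau^2\varphi_\tau\omega_0$ is holomorphic and $h_{\tau'}=\sqrt{\kappa_e}\,\psi_eh_\tau$ on $A_e$. By (1) and (3), it is a theta characteristic. By (2), its label is $c$. An element $\sigma\in G$ multiplies its transition functions by the signs $\sigma\sqrt{\kappa_e}/\sqrt{\kappa_e}$. Comparison with Proposition~\ref{pr:galois} yields
\[
\beta(\gamma,\gamma+c)=\prod_{e\in\gamma}\kappa_e\qquad\text{in }\K^*/\K^{*2}.
\]

Take $\gamma=\gamma_m$. At a vertex of $\gamma_m\cap c$ we have $\varphi_\tau=M_m$, unless the vertex is an endpoint of an arc of $\gamma_m\cap c$. At an endpoint we have $\varphi_\tau\sim-M_m$ on the last edge of the arc. The number of endpoints is even, so $\prod_{e\in\gamma_m\cap c}\kappa_e=1$. Thus $\beta(\gamma,\gamma+c)=\prod_{e\in\gamma\smallsetminus c}t_e$ holds for $\gamma=\gamma_m$. Both sides are homomorphisms in $\gamma$, so it holds for all $\gamma$. Setting $c=\gamma+\gamma'$ finishes the proof.
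\end{proof}

\begin{lemma}\label{lm:root}
If $A_e$ is thin enough, then $-M_m/M_{m'}$ is the square of a $G$-invariant unit on $A_e$.
\end{lemma}

\begin{proof}
Let $\lambda>4\val(2)$ be the least length of a bounded edge. A lattice point $n$ of $\Delta$ outside a triangle $\tau$ lies strictly beyond some side of $\tau$. Move from the vertex dual to $\tau$ along the bounded edge dual to that side. The excess of $\val M_n$ over the valuation of the dominant terms decreases with integer slope and stays non-negative. So this excess is at least $\lambda$ at the vertex.

Each $n\neq m,m'$ lies outside one of the two triangles at the ends of $e$. Hence $\val(M_n/M_{m'})\geq\lambda/2>\val(4)$ at the midpoint of $e$. The equation $f=0$ now gives $-M_m/M_{m'}=1+4w$ with $\val w>0$ on $A_e$. The series $\sqrt{1+4w}$ has integer coefficients, so it converges to the required unit.
\end{proof}

\section{Constructing totally rational tritangents}\label{sec:examples}

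We now turn to Theorem~\ref{thm:main3}. The examples use the honeycomb triangulation of $[0,3]^2$, whose edges have directions $(1,0)$, $(0,1)$ and $(1,-1)$. In this case $t_e=-a_pa_{p'}/(a_ma_{m'})$ for all $e$. For instance, the signs chosen in \cite[Example 11.2]{CLMR} make every $t_e$ positive, which recovers the 120 real tritangents found there.

Write $A=(1,1)$, $B=(2,1)$, $C=(1,2)$ and $D=(2,2)$, and put $\beta_{mm'}=\beta(\gamma_m,\gamma_{m'})$. The skeleton $\Sigma$ is a prism: it consists of the disjoint triangles $\gamma_A$ and $\gamma_D$, joined by three rungs.

\begin{proposition}\label{pr:honeycomb}
Every symmetric form $\beta$ with $\beta_{AD}=1$ comes from a honeycomb $(3,3)$-curve over $\K$ such that, for all $c\neq 0$, each tritangent with label $c$ has three distinct $\K_c$-rational tangency points.
\end{proposition}

\begin{proof}
The formula of Theorem~\ref{thm:main2} expresses the other nine entries as signed monomials in the $a_m$. In the following list, each monomial contains the coefficient below it to an odd power, and that coefficient occurs in no earlier monomial:
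\[
\begin{array}{ccccccccc}
\beta_{BC}&\beta_{AB}&\beta_{AC}&\beta_{BD}&\beta_{CD}&\beta_{AA}&\beta_{BB}&\beta_{CC}&\beta_{DD}\\
a_{11}&a_{20}&a_{02}&a_{31}&a_{13}&a_{10}&a_{30}&a_{03}&a_{32}.
\end{array}
\]
So we can choose $a_m\in\K^*$ giving these monomials any classes. Their valuations are linear combinations of the nine edge lengths of $\Sigma$. Hence those lengths are linearly independent functions of the $\val a_m$.

Fix $\pi\in\K^*$ with $\val\pi>0$ and replace $a_m$ by $a_m\pi^{2w_m}$ with $w_m\in\ZZ$. Take $w$ deep inside the cone of the honeycomb triangulation and outside finitely many hyperplanes. Then Theorem~\ref{thm:main2} applies, and distinct sets of edges of $\Sigma$ have distinct total lengths.

We claim that for $c\neq0$ no effective divisor equivalent to $D_c$ has a multiple point. The $P$-reduced divisor in a class maximizes the coefficient at $P$. So it suffices to find, for each $P\in\Sigma$, a $P$-reduced representative without multiple points. We use Dhar's burning algorithm~\cite{Luo}.

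Suppose first that $c$ is connected. Each vertex has a unique shortest path to $c$. Thus $D_c$ consists of three simple points in the interiors of edges, the local maxima of $d_c$. Their complement is connected, since from any other point one can descend to $c$. A fire started at any $P$ therefore burns all of $\Sigma$, and $D_c$ is $P$-reduced.

The only disconnected cycle is $c=\gamma_A+\gamma_D$. Here $D_c$ is the sum of the midpoints of the rungs. We get equivalent divisors by sliding the three points together, in either direction, until one reaches the end of the shortest rung. If $P$ lies in the support of one of these divisors, then a fire from $P$ reaches both triangles and burns everything. Otherwise, take the extreme divisor on the side of $P$. The fire reaches the end of the shortest rung from two directions, crosses that rung, and again burns everything. This proves the claim.

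The three tangency points of a tritangent therefore have distinct retractions to $\Sigma$. The absolute Galois group of $\K_c$ permutes them and fixes $\Sigma$, so it fixes each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We have $\K_c=\K$ exactly when $\beta(\gamma,c)=\beta(\gamma,\gamma)$ for all $\gamma$. The set of such $c$ is empty or a coset of the radical of $\beta$. Let $k$ be the dimension of the radical. If $\beta$ is alternating, the set is the radical itself and the count is $2^{g-1}(2^k-1)$. In this case $k\neq g-1$, since an alternating form on a line is trivial. If $\beta$ is not alternating, then $k<g$ and the set does not contain $0$. The count is then $0$ or $2^{g-1+k}$.

Let $u\in\K^*$ be a non-square. Apply Proposition~\ref{pr:honeycomb}, giving some entries of $\beta$ the value $u$ and the rest the value $1$. Choosing $0,1,2,3$ or $4$ diagonal entries gives $120,64,32,16$ or $8$ rational tritangents. Choosing $\beta_{AB}$ gives $24$, and choosing $\beta_{AB}$ and $\beta_{CD}$ gives $0$.
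\end{proof}

\section{Lifting multiplicity of the interior curve}\label{sec:mult}

In this section the residue characteristic is not two, and we keep the notation of Section~\ref{sec:plane}. Let $s\neq0$ be a holomorphic section of a theta characteristic with label $c$. Write
\[
s^2=\ell\,\omega_0,\qquad \ell=\sum_m\lambda_mM_m,
\]
where $\lambda_m=0$ on the boundary of $\Delta$, and scale so that $\min_m\val\lambda_m=0$. We regard $\bar\lambda$ as a function on the regions of $\RR^2\smallsetminus\Gamma$.

On the edge dual to $mm'$, the function $\ell/M_m$ reduces to $\bar\lambda_m-\bar\lambda_{m'}$. If this is non-zero, the edge lies in $c$ by~\eqref{eq:flat}. Hence $\bar\lambda$ is constant on each component of $\RR^2\smallsetminus c$. Since $\Gamma$ is trivalent, $c$ is a disjoint union of simple cycles. We say that $s$ \emph{jumps} across one of them if $\bar\lambda$ takes different values on its two sides. As $\bar\lambda$ is non-zero and vanishes on the unbounded regions, $s$ jumps across at least one component of $c$.

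\begin{lemma}\label{lm:jump}
Let $\gamma$ be a component of $c=c(\theta)$. If both $\theta$ and $\theta\otimes L_\nu$ have a section that jumps across $\gamma$, then $\nu(\gamma)=0$.
\end{lemma}

\begin{proof}
Let $\ell_\gamma$ be the sum of the terms $M_m$ whose regions lie inside $\gamma$. At a point of $\gamma$, the two or three dominant terms of $f$ add up to zero to leading order. So the leading part of $\ell_\gamma$ is, up to sign, a single dominant term. For the same reason, $\ell/\ell_\gamma$ reduces to the jump of $\bar\lambda$ at every point of $\gamma$.

Let $s$ and $s'$ be the two sections, with polynomials $\ell$ and $\ell'$. Then $\ell'/\ell$ has constant non-zero reduction on a neighborhood of $\gamma$ in $X^{\an}$, so it equals $h^2$ for a unit $h$ there. The section $s'/(sh)$ of $L_\nu$ has constant square. It is therefore locally constant, and $L_\nu$ has trivial monodromy along $\gamma$.
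\end{proof}

The next statement is a combinatorial form of the Weil pairing; compare \cite[\S6]{JL}.

\begin{lemma}\label{lm:parity}
If $\theta$ has label $c$, then $h^0(\theta\otimes L_\nu)\equiv h^0(\theta)+\nu(c)\pmod 2$.
\end{lemma}

\begin{proof}
Put $q_\theta(\nu)=h^0(\theta\otimes L_\nu)+h^0(\theta)\in\FF_2$. For a $2$-torsion bundle $L$, the Riemann--Mumford relation says that $q_{\theta\otimes L}(\nu)-q_\theta(\nu)$ is the Weil pairing of $L$ and $L_\nu$. By Theorem~\ref{thm:JL}, $q_\theta$ is thus a linear form $q_c$ on $N$ that depends only on $c$. It vanishes exactly when $c=0$. By~\eqref{eq:affine}, the map $c\mapsto q_c$ is linear.

We may therefore assume that $c$ is a simple cycle. The odd theta characteristics with label $c$ form a coset of the hyperplane $\ker q_c$, and each has a section that jumps across $c$. Lemma~\ref{lm:jump} gives $\ker q_c=\{\nu:\nu(c)=0\}$.
\end{proof}

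\begin{proof}[Proof of Theorem~\ref{thm:main4}]
The union of the closed bounded regions of $\Gamma$ is connected and has no holes. Let $c_0$ be its boundary, a simple cycle. Its edges are dual to the segments joining interior lattice points of $\Delta$ to boundary ones. By hypothesis, an interior point lies on such a segment exactly when it lies on the boundary of $\Delta^\circ$. The cycles disjoint from $c_0$ are therefore spanned by the $\gamma_m$ with $m$ interior to $\Delta^\circ$. These are the $2^{g^\circ}$ cycles of $\Lambda$.

Since $\Lambda$ is smooth, we have $\Trop V(\ell)=\Lambda$ if and only if $\lambda_m$ is a unit for all $m\in\Delta^\circ$. So a lift of $\Lambda$ has label $c=c_0+c'$, with $c'$ a cycle of $\Lambda$, and it jumps across $c_0$. For $c'=0$ there are at most $2^{g-1}$ lifts. For $c'\neq0$, Lemmas~\ref{lm:jump} and~\ref{lm:parity} show that any two odd theta characteristics with a section jumping across $c_0$ differ by some $\nu$ with $\nu(c_0)=\nu(c')=0$. There are thus at most $2^{g-2}$ of them. In total we obtain at most
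\[
2^{g-1}+(2^{g^\circ}-1)\,2^{g-2}=2^{g-2}(2^{g^\circ}+1)
\]
lifts.

Now let $\theta$ be odd with label $c_0+c'$, and suppose that no section of $\theta$ jumps across a component of $c'$. Then for every non-zero section, $\bar\lambda$ is a non-zero constant on $\Delta^\circ$. In particular, the coefficient of a fixed $M_m\omega_0$ in $s^2$ is a quadratic form on $H^0(\theta)$ without non-trivial zeros. As $\CK$ is algebraically closed, $h^0(\theta)=1$. So $\theta$ gives a lift of $\Lambda$.

If $c'=0$, this applies to all $2^{g-1}$ odd theta characteristics. Suppose $c'$ is a simple cycle. As above, at most $2^{g-2}$ of them have a section jumping across $c'$, so it applies to at least $2^{g-2}$. If $\Lambda$ has no two disjoint cycles, these cases cover every $c'$, and equality holds. The last claim of the theorem is Proposition~\ref{pr:planeEquality} below.
\end{proof}

\begin{remark}\label{rm:frame}
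Curves satisfying the hypotheses are easy to build. A polynomial supported on a lattice trapezoid of height one induces a unimodular triangulation exactly when the roots of the two univariate polynomials on the parallel sides have pairwise distinct valuations. Suppose that the sides of $\Delta$ are those of $\Delta^\circ$ moved out by lattice distance one. Let $f^\circ$ have smooth tropicalization, and let $B$ have Newton polygon $\Delta$. For $\val\varepsilon\gg0$, the subdivision of $f^\circ+\varepsilon B$ refines the one formed by $\Delta^\circ$ and one trapezoid for each side. It is thus unimodular if the condition on roots holds for every side.
\end{remark}

\begin{example}\label{ex:12}
Let $\Delta$ have vertices $(2,0)$, $(0,2)$ and $(-2,-2)$, and choose $f$ as in Remark~\ref{rm:frame}. Here $g=4$ and $g^\circ=1$. The interior monomials embed $X$ as a sextic on the cubic surface $x_1x_2x_3=x_0^3$ in $\pr^3$. By Theorem~\ref{thm:main4}, exactly twelve tritangent planes have the same tropicalization as $f^\circ$. Eight have one label and four have another. So for general embeddings a tropical plane need not determine the class of its lifts, and this is why we define classes by labels.
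\end{example}

\begin{proposition}\label{pr:planeEquality}
Let $\operatorname{char}\K=0$ and let $d\geq7$ be odd. Let $F$ be a general ternary form of degree $d-3$ with a given smooth tropicalization, and let $B$ be a form of degree $d$ as in Remark~\ref{rm:frame}. For $\val\varepsilon\gg0$, the curve defined by $f=xyzF+\varepsilon B$ attains the bound of Theorem~\ref{thm:main4}.
\end{proposition}

\begin{proof}
The curve $Y=V(F)$ has genus $g^\circ$ and meets $V(xyz)$ in $3(d-3)=g-g^\circ$ distinct points, none of which is a zero of $B$. The monodromy group of plane curves of even degree is the full symplectic group~\cite{Be}. It permutes the even theta characteristics transitively, and some of them are not effective. Since $F$ is general, none of the $2^{g^\circ-1}(2^{g^\circ}+1)$ even theta characteristics $\vartheta$ of $Y$ is effective.

Fix $\vartheta$ and an isomorphism $\vartheta(3)^{\otimes2}\simeq\cO_Y(d)$. Since $\vartheta$ has no cohomology, the values of a section of $\vartheta(3)$ on $Y\cap V(xyz)$ are arbitrary and determine it. Up to sign, there are thus $2^{g-g^\circ-1}$ sections $s$ with $s^2=B$ at these points. This gives $2^{g-2}(2^{g^\circ}+1)$ pairs $(\vartheta,\pm s)$, with pairwise distinct $s^2$.

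Let $W$ be a complement to $\CK F$ in the space of forms of degree $d-3$. For each pair there is a unique $\Phi\in W$ with $B-s^2=xyz\,\Phi$ on $Y$. The pair deforms uniquely with $Y$, to $(\vartheta',\pm s')$ on $Y'=V(F')$. So $\Phi$ extends to an analytic function of $F'\in F+W$ near $F$. For $\val\varepsilon\gg0$, the implicit function theorem gives a solution of
\[
F'=F+\varepsilon\,\Phi(F').
\]
Distinct pairs give distinct curves $Y'$, all with tropicalization $\Lambda$.

On $Y'$ we have $f=\varepsilon\,(B-xyz\,\Phi(F'))=\varepsilon s'^2$. Hence $F'$ cuts out $2D$ on $V(f)$, where $D=\divisor(s')$. A form of degree $d-3$ vanishing on $D$ restricts to a section of $\cO_{Y'}(d-3)(-D)\simeq\vartheta'$, so it is a multiple of $F'$. Thus $h^0(D)=1$ on $V(f)$, and $F'$ is a theta hyperplane.
\end{proof}

\section{Arithmetic of contact points}\label{sec:contact}

We prove the two parts of Theorem~\ref{thm:main5} separately. For the first, we choose the tritangent and then build the sextic around it.

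\begin{proof}[Proof of Theorem~\ref{thm:main5}(i)]
Let $\ell=1+x+y+\pi xy$ with $\pi\in\K^*$ and $\val\pi>0$. The curve $Y=V(\ell)\simeq\pr^1$ meets the boundary of $\pr^1\times\pr^1$ in four rational points. Since $\K$ is infinite, we can embed $\Spec E$ in $Y$ as a divisor $D$ avoiding them. Let $S$ be a $\K$-rational section of $\cO_Y(3,3)$ with divisor $2D$.

We construct a $(3,3)$-form $B_0$ that agrees with $S$ at the four points and satisfies the root condition of Remark~\ref{rm:frame} for $f^\circ=xy\,\ell$. On each boundary line, scale the coordinate $w$ so that $Y$ meets it at $w=1$. We need a cubic $b_0+b_1w+b_2w^2+b_3w^3$ with a prescribed value $\zeta\neq0$ at $1$. Choose $b_2\neq0$ with $\val b_2>\val\zeta$ on each line. Then choose the four corner coefficients non-zero and of very large valuation, and solve for $b_1$. The three roots have distinct non-zero valuations, as required.

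The section $S-B_0$ vanishes at the four points, so it is the restriction of $xy\,\ell'$ for some $(1,1)$-form $\ell'$. Put
\[
f=xy\,\ell+\varepsilon\,(B_0+xy\,\ell').
\]
For $\val\varepsilon\gg0$ its tropicalization is smooth. Since $f|_Y=\varepsilon S$, the curve $Y$ is a tritangent with contact scheme $D$.
\end{proof}

For the second part we solve local tangency equations by Hensel's lemma, following the method of~\cite{CLMR,LM}.

\begin{proof}[Proof of Theorem~\ref{thm:main5}(ii)]
Set $d_i=r+1+(1-i)(2r-g)$ for $0\leq i\leq3$. Let $\Delta$ be the trapezoid with vertices $(0,0)$, $(3,0)$, $(3,d_3)$ and $(0,d_0)$. It has $d_1+d_2-2=g$ interior lattice points. Up to rescaling $f$, $x$ and $y$, we consider
\[
f=A_0(y)+xA_1(y)+\varepsilon x^2A_2(y)+\varepsilon^2\delta\,x^3A_3(y),
\]
where $\deg A_i=d_i$, the polynomial $A_1$ is monic, and $A_0(0)=A_2(0)=A_3(0)=1$. Put $n=a+b$. Let $\rho_1,\dots,\rho_n$ be the roots of $A_2$ of largest valuation, in decreasing order of valuation, and scale $y$ so that $\rho_1=1$. We impose two conditions.
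\begin{enumerate}[(1)]
\item The roots of $A_0A_1A_2A_3$ have pairwise distinct valuations. These are negative for $A_0$ and positive for $A_1$. Some root of $A_3$ has valuation between $\val\rho_{i-1}$ and $\val\rho_i$, for each $1<i\leq n$.
\item We have $\val\varepsilon>\val\delta>\kappa M$. Here $M$ is the largest absolute value of the valuations in (1), and $\kappa$ is a sufficiently large constant depending only on $g$.
\end{enumerate}
These conditions define a non-empty open set of coefficient valuations. By (2), the Newton subdivision refines the three vertical strips of $\Delta$. By (1), it is unimodular and all roots lie in $\K$. Below, $O(M)$ denotes a quantity bounded by $M$ times a constant depending only on $g$.

\smallskip
\emph{Step 1: local equations.} The holomorphic differentials are $\ell\,dx/\partial_yf$ with $\ell=R(y)+xW(y)$, where $\deg R\leq r-1$ and $\deg W\leq d_2-2=2a+b$. Put $\mu_i=1$ for $i\leq b$ and $\mu_i=2$ for $b<i\leq n$. We look for $\ell$ with
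\[
W=\prod_{i=1}^n\prod_{j=1}^{\mu_i}\Bigl(1+\delta_iv_{ij}-\frac y{\rho_i}\Bigr),
\qquad
X_i^2=\frac{A_1(\rho_i)}{\varepsilon^2\delta A_3(\rho_i)},
\qquad
\delta_i=\frac{A_1(\rho_i)}{\varepsilon X_i\rho_iA_2'(\rho_i)}.
\]
The $g-1$ parameters are the $v_{ij}$ and the coefficients of $R$, all in the valuation ring of $\CK$. By (1),
\[
\val X_i=-\val\varepsilon-\tfrac12\val\delta+O(M),\qquad\val\delta_i=\tfrac12\val\delta+O(M).
\]
In the coordinates $(x,y)$, the polynomials $f$ and $\ell$ reduce to
\begin{equation}\label{eq:chart0}
1+xy^{r+1}\qquad\text{and}\qquad R(y)+x(1-y).
\end{equation}

For each $i$ we also use coordinates $(\xi,v)$ given by $x=X_i\xi$ and $y=\rho_i(1+\delta_iv)$. Divide $f$ by $X_iA_1(\rho_i)$, and divide $\ell$ by $X_i\delta_i^{\mu_i}\prod_{k\neq i}(1-\rho_i/\rho_k)^{\mu_k}$. After this division, the contributions of $A_0$ and $R$ have valuation at least $\val\varepsilon-\frac12\val\delta+O(M)>0$. The two polynomials then have integral coefficients and reduce to
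\begin{equation}\label{eq:charti}
\xi\,(1+v\xi+\xi^2)\qquad\text{and}\qquad\xi\prod_{j=1}^{\mu_i}(v_{ij}-v).
\end{equation}

We ask for $r$ points in the chart~\eqref{eq:chart0}, and $\mu_i$ points in the $i$th chart~\eqref{eq:charti}, at which the two polynomials and their Jacobian determinant vanish. This is a system of $3(g-1)$ equations in $3(g-1)$ unknowns.

\smallskip
\emph{Step 2: the reduced system.} Since $S_r^2\equiv1-y \bmod y^{r+1}$, we may take
\[
\bar R=\frac{1-y-S_r^2}{y^{r+1}},\qquad\bar v_{i1}=2,\qquad\bar v_{i2}=-2.
\]
On the curve $1+xy^{r+1}=0$, the reduction of $\ell$ is $-S_r^2/y^{r+1}$. By Lemma~\ref{lm:Sr} below, it has $r$ zeros of order exactly two. On the curve $1+v\xi+\xi^2=0$ we have $v\mp2=-(\xi\pm1)^2/\xi$. So the reduction of $\ell$ has a zero of order two at $(\xi,v)=(-1,2)$, and another at $(1,-2)$ if $\mu_i=2$. This solves the reduced system.

Let $(\dot\ell,(\dot p)_p)$ lie in the kernel of its linearization. At each point $p$, the first equation says that $\dot p$ is tangent to the reduced curve. The second then gives $\dot\ell(p)=0$. These $g-1$ conditions force all $\dot v_{ij}=0$. They also force $\dot R=0$, since $\dot R$ has degree less than $r$ and has $r$ roots. The Jacobian determinant has a simple zero along the curve at $p$, so the third equation gives $\dot p=0$.

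By Hensel's lemma, the solution lifts uniquely. We obtain a differential that vanishes doubly at $g-1$ distinct points, so its divisor is twice their sum $D$. The derivatives of $\ell$ in the $g-1$ parameters also define holomorphic differentials. We have just seen that their rescaled values on $D$ form a matrix with invertible reduction. Hence $D$ imposes $g-1$ conditions on the canonical system, and $h^0(D)=1$.

\smallskip
\emph{Step 3: the Galois action.} Modulo squares, $X_i^2$ equals $\delta A_1(\rho_i)A_3(\rho_i)$, and $A_3(\rho_i)$ is the product of $-\rho_i/\alpha$ over the roots $\alpha$ of $A_3$ with $\val\alpha>\val\rho_i$. Every square class contains a unit. So we can prescribe the classes of $X_1^2,\dots,X_n^2$ in turn, without changing valuations, by rescaling first $\delta$ and then the roots of $A_3$ provided by (1). We arrange that $X_i\in\K$ for $i\leq b$ and $X_i\in\sqrt{-1}\,\K$ for $i>b$. Up to a unit with reduction $1$, each root is minus a ratio of consecutive coefficients. Hence these conditions persist when the coefficients of $f$ are multiplied by squares of units.

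Apply $\sigma\in G$ to our solution. It fixes $\bar R$ and permutes the roots of $S_r$. If $\sigma\sqrt{-1}=-\sqrt{-1}$, it also changes the signs of $X_i$ and $\delta_i$ for $i>b$. This exchanges the reduced points $(-1,2)$ and $(1,-2)$, as well as the values $\bar v_{i1}$ and $\bar v_{i2}$. After reindexing, the conjugate solution has the same reduction as the original one. By uniqueness, $\sigma\ell=\ell$. The points of $D$ are permuted like their reductions. Thus $D$ consists of the roots of $S_r$, of $a$ copies of $\{\pm\sqrt{-1}\}$, and of $b$ fixed points, as a $G$-set. This is the stated scheme.
\end{proof}

It remains to establish the properties of $S_r$. The irreducibility proof uses Newton polygons in the manner of Coleman~\cite{Co}.

\begin{lemma}\label{lm:Sr}
For $r\geq3$, the polynomial $S_r$ has $r$ distinct non-zero roots, at most two of which are real. It is irreducible over $\QQ$.
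\end{lemma}

\begin{proof}
The polynomial $2(1-y)S_r'+S_r$ is a non-zero multiple of $y^r$, and $S_r(0)=1$. So the roots are simple and non-zero. The same identity shows that $S_r/\sqrt{1-y}$ is strictly monotone for $y<0$, so there is at most one negative root. By Descartes' rule there is exactly one positive root.

Let $p$ be a prime with $r<p<2r$, and put $h=(p+1)/2$, so that $r/2<h\leq r$. Then $S_r\equiv(1-y)^h \bmod p$. The value $S_r(1)=4^{-r}\binom{2r}{r}$ has $p$-adic valuation one. If $h<r$, so does the leading coefficient $\pm(2r-3)!!/(2^rr!)$. The Newton polygon of $S_r(1+w)$ now shows that the irreducible factors of $S_r$ over $\QQ_p$ have degrees $h$ and, if $h<r$, also $r-h$.

For $r=3$ and $r=4$ we can take $h=r$. For $r\geq6$ there are two primes between $r$ and $2r$~\cite{Ra}. They give different values of $h$, so $S_r$ is irreducible over $\QQ$. For $r=5$, the prime $7$ leaves only the possibility of a rational root. But $w^5S_5(4/w)=w^5-2w^4-2w^3-4w^2-10w-28$ is monic, and its only real root lies strictly between $3$ and $4$.
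\end{proof}

\begin{remark}
The roots of $S_2$ are $-2(1\pm\sqrt3)$. The same numbers occur, up to a common factor, in the exceptional tangency of \cite[Corollary 7.5]{CLMR}. That square root of $3$ is thus the first case of the family in Theorem~\ref{thm:main5}(ii), and the last one that is quadratic or totally real.
\end{remark}

\end{document}
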